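\documentclass{article}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Pf}{\noindent\underline{\sl Pf}\quad}
\newcommand{\step}[1]{\smallskip\noindent\underline{\sl #1}\ }
\newcommand{\nn}{\mathbf{n}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}

\title{A short proof of orbifold compactness for extremal K\"ahler metrics
with $L^{\frac n2}$ curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

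\maketitle
\begin{abstract}
Chen and Weber proved that extremal K\"ahler manifolds with bounded $L^{\frac n2}$ curvature, diameter and Sobolev constant, and with volume bounded below, subconverge to reduced extremal K\"ahler orbifolds. We give a short proof that is the same in all dimensions. One inequality for convex hypersurfaces in K\"ahler manifolds gives both the upper volume bound and the reducedness of the limit. A Liouville theorem on punctured Euclidean space removes the singularities.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $(M,g,J)$ be a compact K\"ahler manifold of real dimension $n=2m\ge4$, with scalar curvature $R$, and put $X=\nabla R$. The metric is extremal when $JX$ is a Killing field. Its curvature then obeys the triangular system
\begin{eqnarray}
\triangle\Riem &=& \nabla^2\Ric \,+\, \Riem*\Riem, \label{RiemEq}\\
\triangle\Ric &=& \nabla X \,+\, \Riem*\Ric, \label{RicEq}\\
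\triangle X &=& \Riem*X. \label{XEq}
\end{eqnarray}
Chen and Weber \cite{CW} studied how such metrics degenerate under the conditions
\begin{itemize}
\item[{\it i})] $\int_M|\Riem|^{\frac n2}\le\Lambda$,
\item[{\it ii})] $\Vol M\ge\nu$,
\item[{\it iii})] $\Diam M\le D$,
\item[{\it iv})] $\|\phi\|_{\frac{2n}{n-2}}^2\le C_S\left(\|\nabla\phi\|_2^2+(\Vol M)^{-\frac2n}\|\phi\|_2^2\right)$ for all $\phi\in C^1(M)$.
\end{itemize}
Their work extends the compactness theory for Einstein metrics \cite{And1}, \cite{BKN}, \cite{Tia}, and for critical metrics of constant scalar curvature \cite{TV1}, \cite{TV2}, \cite{And2}. We reprove their two main results. The first is local.

\begin{theorem}\label{Intro1} (cf. Theorem \ref{EpsReg})
Let $B(x,r)$ be a relatively compact ball in an extremal K\"ahler manifold, and assume $\|\phi\|^2_{2n/(n-2)}\le C_S\|\nabla\phi\|_2^2$ for $\phi\in C^1_c(B(x,r))$. If $\int_{B(x,r)}|\Riem|^{\frac n2}\le\epsilon_0(n,C_S)$, then for every $q\ge0$
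$$
\sup_{B(x,r/2)}|\nabla^q\Riem|\;\le\;C(n,C_S,q)\,r^{-2-q}\left(\int_{B(x,r)}|\Riem|^{\frac n2}\right)^{\frac2n}.
$$
\end{theorem}

\begin{theorem}[Orbifold compactness]\label{Intro2} (cf. Theorem \ref{Final})
Every sequence of compact extremal K\"ahler manifolds satisfying ({\it i})--({\it iv}) has a subsequence whose Gromov-Hausdorff limit is a compact, reduced, extremal K\"ahler orbifold. The limit has at most $C_1(n,C_S,\Lambda)$ singular points, and its orbifold groups have order at most $C_2(n,C_S)$.
\end{theorem}

Here a {\sl reduced extremal K\"ahler orbifold} is an extremal K\"ahler manifold away from finitely many points, each of which has a neighborhood $B/\Gamma$. The ball $B$ carries a smooth extremal K\"ahler structure, and $\Gamma\subset U(m)$ is a finite group of automorphisms acting freely off the center.

For Theorem \ref{Intro1} we use the point selection argument that Carron \cite{Car2} gave for the case $X=0$, adding $|X|^{1/3}$ to the quantity selected. Our contribution concerns the three remaining difficulties: volume growth, reducedness, and smoothness at the singular points.

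In \cite{CW} the upper bound on volume growth comes from an induction over bubbles. That induction relies on removal of singularities and on the ALE theorem of Tian and Viaclovsky \cite{TV1}, \cite{TV3}, which in turn uses a finiteness theorem for $L^2$ cohomology. Reducedness takes a further bubbling argument and the Li-Tam theory of ends \cite{LT}. Recently Zhang and Zhou \cite{ZZ} avoided the induction for constant scalar curvature K\"ahler surfaces, by estimating $\Ric$ in the Lorentz space $L^{2,1}$. Huang and Peng \cite{HP} used Ricci flow to bound the volume of balls of small energy for arbitrary metrics with a Sobolev inequality.

We obtain volume growth and reducedness from one observation. In a compact K\"ahler manifold, a nearly round hypersurface of radius $t$ bounds a region of volume at most about $\frac tn$ times its area, {\sl whatever the curvature inside} (Lemma \ref{Convex}). The hypersurface separates by the hard Lefschetz theorem, and the volume estimate is X.~Wang's K\"ahler version \cite{Wan} of an inequality of Ros \cite{Ros}. It is therefore enough to find a single round component of a single distance sphere. We find it from near-equality in volume comparison, in the spirit of \cite{TV1} and \cite{And2}, and never have to describe the other components, the necks or the bubbles. The principle that pseudoconvex boundaries are connected, which lies behind reducedness, goes back to Kohn and Rossi \cite{KR}.

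To remove singularities, \cite{CW} uses Sibner's method and an intricate iteration when $n\ge6$, and a refined Kato inequality with Uhlenbeck's gauge when $n=4$. We divide the curvature tensor by a weighted maximum and blow up. The limit solves a linear system on $\mathbb C^m-\{0\}$, and it vanishes by Hartogs' theorem and the Bianchi identity. Weighted blow-up is a standard device in gluing problems, and linearization on the cone was used for such decay questions in \cite{CT} and \cite{AV}. Since we linearize the curvature and not the metric, no gauge is needed. The orbifold chart is then built from geodesics; compare \cite{BKN} and \cite{SY}.

\smallskip
{\bf Remark.} The Sobolev inequality serves only to bound the volume of balls from below, and we prove both theorems under that weaker hypothesis. Earlier results of this kind are in \cite{And2}, \cite{TV3} and \cite{Car2}. The proof of Theorem \ref{Intro1} uses nothing but (\ref{RiemEq})--(\ref{XEq}) with $X=\nabla R$, so it covers the other critical metrics named in \cite{CW}. The proof of Theorem \ref{Intro2} needs the K\"ahler condition, and does not address the non-K\"ahler variant with $C^0$ multifold limits that \cite{CW} mentions in passing.

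\smallskip
{\bf Organization.} Section \ref{Background} lists the classical facts we quote, and Section \ref{Lemmas} proves four short lemmas. Section \ref{Regularity} contains $\epsilon$-regularity and the removal of conical singularities. In Section \ref{Compactness} we bound volume growth, show that the singularities of a limit are conical, and finish the proof.

\section{Background from K\"ahler and Riemannian geometry}\label{Background}

\subsection{Notation}

The compact K\"ahler manifolds we consider are connected and have no boundary. We write $\triangle=\tr\nabla^2$, and $S*T$ denotes a universal bilinear expression formed with $g$ and $J$. In (\ref{RiemEq}), $\nabla^2\Ric$ stands for a linear combination of its components. The {\sl energy} of a set is the integral of $|\Riem|^{\frac n2}$ over it, and $\alpha_n$ is the volume of the Euclidean unit ball. A ball $B(x,r)$ is {\sl $\kappa$-noncollapsed} if it is relatively compact and $\Vol B(y,s)\ge\kappa s^n$ whenever $\dist(x,y)+s\le r$.

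Pointed Gromov-Hausdorff convergence to a space $Z$ is {\sl smooth away from} a finite set $S$ if two things hold. First, $Z-S$ is locally isometric to a K\"ahler manifold. Second, on each relatively compact open subset of $Z-S$ the approximations can be taken to be open embeddings $\Phi_i$ with $\Phi_i^*g_i\to g$ and $\Phi_i^*J_i\to J$ in $C^\infty$.

\subsection{Formulas for extremal metrics}

Equation (\ref{RiemEq}) follows from the second Bianchi identity for any metric. For a K\"ahler metric, the identity $\Ric_{i\bar j,k}=\Ric_{k\bar j,i}$ and one commutation show that $\triangle\Ric$ is the $J$-invariant part of $\nabla X$ plus $\Riem*\Ric$. Extremality says that $\nabla X$ is $J$-invariant, or equivalently that $\nabla^{1,0}R$ is holomorphic. This gives (\ref{RicEq}). Since $JX$ is Killing,
\begin{equation}\label{Killing}
\nabla^2X=\Riem*X,
\end{equation}
and the trace of this is (\ref{XEq}). Finally $\triangle\nabla R=\nabla\triangle R+\Ric(\nabla R)$, so the divergence of (\ref{XEq}) is
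\begin{equation}\label{ScalEq}
\triangle^2R=\Div(\Riem*\nabla R).
\end{equation}

\subsection{Classical results used below}

Besides linear elliptic theory and textbook geometry, we use the following.

\smallskip\noindent{\bf (A)} (\cite{Aku}, \cite{Car1}) If $B(x,r)$ is relatively compact and $\|\phi\|^2_{2n/(n-2)}\le C_0\|\nabla\phi\|_2^2$ for $\phi\in C^1_c(B(x,r))$, then $B(x,r)$ is $\kappa$-noncollapsed with $\kappa=c(n)C_0^{-n/2}$.

\smallskip\noindent{\bf (B)} (\cite{CGT}, \cite{JK}) If $B(x,1)$ is $\kappa$-noncollapsed and $|\Riem|\le4$ on it, then a ball of radius $c(n,\kappa)$ about $x$ has harmonic coordinates in which $\frac12\delta_{ab}\le g_{ab}\le2\delta_{ab}$ and $\|g_{ab}\|_{W^{2,p}}\le C(n,\kappa,p)$ for all $p<\infty$.

\smallskip\noindent{\bf (C)} (Local Cheeger-Gromov compactness; see \cite{And1}.) Let $K_i\subset M_i$ and $a>0$. Assume the balls $B(x,a)$, $x\in K_i$, are $\kappa$-noncollapsed. Assume also that the volume of their union $U_i$, and each $\sup_{U_i}|\nabla^q\Riem|$, is bounded independently of $i$. Then along a subsequence there are a Riemannian manifold $(N,g)$, a compact set $K\subset N$, and open embeddings $\Phi_i:N\to U_i$ with $K_i\subset\Phi_i(K)$ and $\Phi_i^*g_i\to g$ in $C^\infty_{loc}$. Parallel complex structures subconverge as well.

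\smallskip\noindent{\bf (D)} (Laplacian comparison.) Let $\rho$ be the distance to a finite set in a compact manifold. If $|\Ric|\le k(\rho)\rho^{-2}$, then in the barrier sense, and so as distributions,
$$
\triangle\frac{\rho^2}2\;\le\;n+\frac1\rho\int_0^\rho k(s)\,ds.
$$
This is the second variation formula along a shortest geodesic from the set, applied to $s/\rho$ times the parallel normal fields.

\smallskip\noindent{\bf (E)} (Packing.) Let $A$ be a set with $\Vol B(x,a/2)\ge c$ and $\Vol B(x,3a)\le C$ for all $x\in A$. Then the points joined to a given point by paths in $A$ of length at most $la$ have total volume at most $C(C/c)^l$. Indeed, when $l$ increases by one, the size of a maximal $a$-separated subset of these points grows by a factor of at most $C/c$.

\section{Four analytic lemmas}\label{Lemmas}

The first lemma will be used both for $\epsilon$-regularity and at singular points.

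\begin{lemma}[Bootstrap]\label{Bootstrap}
Let $g$ be a metric on a ball in $\mathbb R^n$ for which the coordinates are harmonic, and let $X$ be a vector field. Assume that $g\in W^{2,p}$ and $X\in L^p$ for all $p<\infty$, that $\Ric,X\in W^{1,2}$, and that (\ref{RicEq}) and (\ref{XEq}) hold weakly. Then $g$ is smooth. Its interior $C^k$ norms are bounded in terms of the ball, the ellipticity of $g$, and the norms $\|g\|_{W^{2,p}}$, $\|X\|_{L^p}$.
\end{lemma}
\Pf Write $L$ for any operator $g^{ab}\partial_a\partial_b+\partial g*\partial$, and $G$ for any expression $\partial^2g+\partial g*\partial g$. In harmonic coordinates
$$
LX=G*X,\qquad L\Ric=G*\Ric+\nabla X,\qquad g^{ab}\partial_a\partial_bg=-2\Ric+\partial g*\partial g.
$$
Suppose that locally $g\in W^{k+2,p}$ and $X,\Ric\in W^{k,p}$ for all $p$, as is the case for $k=0$. Interior $L^p$ theory, applied to the three equations in order, gives $X\in W^{k+2,p}$, $\Ric\in W^{k+2,p}$ and $g\in W^{k+3,p}$, with estimates. Now induct on $k$. \qed

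\begin{lemma}[Liouville theorem]\label{Liouville}
Let $\sigma$ be a closed 2-form on $\mathbb R^n-\{0\}$, $n\ge4$, with harmonic coefficients. If $\sigma\to0$ at infinity and $\sigma=O(|x|^{-5/2})$ at the origin, then $\sigma=0$.
\end{lemma}
\Pf Since $\frac52<n-1$, expansion in spherical harmonics gives $\sigma=|x|^{2-n}\sigma_0$ with $\sigma_0$ constant. Then $d\sigma=0$ says that $\xi\wedge\sigma_0=0$ for every covector $\xi$. As $n>2$, this forces $\sigma_0=0$. \qed

The next lemma is the main geometric tool. It makes no assumption on curvature. For a hypersurface already known to bound a domain, the inequality is due to Wang \cite{Wan}; we include the proof.

\begin{lemma}[Convex hypersurfaces]\label{Convex}
Let $M$ be a compact K\"ahler manifold of real dimension $n\ge4$, and $\Sigma\subset M$ a closed connected embedded hypersurface with $H^1(\Sigma;\mathbb R)=0$. Assume $\Sigma$ has a unit normal $\nn$ with $\langle\nabla_v\nn,v\rangle\ge\lambda|v|^2$ on $T\Sigma$, where $\lambda>0$. Then $\Sigma$ bounds a domain $\Omega$ with outer normal $\nn$, and
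$$
\Vol\Omega\;\le\;\frac{\Area\Sigma}{n\lambda}.
$$
\end{lemma}
\Pf Let $\omega$ be the K\"ahler form. By the hard Lefschetz theorem, each class in $H^{n-1}(M;\mathbb R)$ is represented by $\beta\wedge\omega^{m-1}$ with $\beta$ a closed 1-form. Since $\beta|_\Sigma$ is exact, the class integrates to zero on $\Sigma$. So $[\Sigma]=0$ in real homology, no loop crosses $\Sigma$ exactly once, and $\Sigma$ separates $M$. Let $\Omega$ be the side out of which $\nn$ points.

Solve $\triangle u=1$ in $\Omega$ with $u=0$ on $\Sigma$, and put $P=\Hess u+\Hess u(J\cdot,J\cdot)$. In a unitary frame $u_{,i\bar j\bar i}=u_{,i\bar i\bar j}=0$, so $\Div P=0$. Also $\tr P=2$. Hence the 1-form $\zeta=(g-P)(\nabla u,\cdot)$ satisfies
$$
\Div\zeta\;=\;1-\langle P,\Hess u\rangle\;=\;1-\tfrac12|P|^2\;\le\;\frac{n-2}n .
$$
On $\Sigma$ we have $\nabla u=u_\nn\nn$, and $\Hess u(v,v)=u_\nn\langle\nabla_v\nn,v\rangle$ for tangent $v$. Therefore
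$$
\zeta(\nn)\;=\;u_\nn\,\tr\left(\Hess u|_{\{\nn,J\nn\}^\perp}\right)\;\ge\;(n-2)\lambda\,u_\nn^2 .
$$
The divergence theorem gives $n\lambda\int_\Sigma u_\nn^2\le\Vol\Omega$. Since $\Vol\Omega=\int_\Sigma u_\nn$, the Cauchy-Schwarz inequality finishes the proof. \qed

The last lemma is the identity behind the Bishop-Gromov inequality.

\begin{lemma}[Volume identity]\label{Identity}
Let $\rho$ be the distance to a finite set in a compact manifold. Put $f=\rho^2/2$ and $V(t)=t^{-n}\Vol\{\rho<t\}$. Then for $0<s<t$
\begin{equation}\label{VolId}
V(s)-V(t)=\int\psi_{s,t}\,(n-\triangle f),\qquad
\psi_{s,t}=\frac1n\left(\max(\rho,s)^{-n}-t^{-n}\right)_+ .
\end{equation}
\end{lemma}
\Pf As $|\nabla\rho|=1$ almost everywhere, the right side is $\int(n\psi_{s,t}+\rho\,\partial_\rho\psi_{s,t})$. The integrand is $s^{-n}-t^{-n}$ on $\{\rho<s\}$, is $-t^{-n}$ on $\{s<\rho<t\}$, and is zero on $\{\rho>t\}$. \qed

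\section{Regularity of the curvature}\label{Regularity}

\subsection{Pointwise estimates}

\begin{theorem}\label{EpsReg}
There are constants $\epsilon_0(n,\kappa)>0$ and $C_q(n,\kappa)$ with the following property. If $B(x,r)$ is a $\kappa$-noncollapsed ball of energy at most $\epsilon_0$ in an extremal K\"ahler manifold, then each of $T=R,\ \Ric,\ \Riem$ satisfies
$$
\sup_{B(x,r/2)}|\nabla^qT|\;\le\;C_q\,r^{-2-q}\left(\int_{B(x,r)}|T|^{\frac n2}\right)^{\frac2n},\qquad q\ge0.
$$
\end{theorem}
\Pf Take $r=1$, and put $Q=|\Riem|^{1/2}+|X|^{1/3}$, which scales like an inverse length. By (B) and Lemma \ref{Bootstrap}:
\begin{itemize}
\item[($\star$)] if $Q\le2$ on a $\kappa$-noncollapsed unit ball, then its center has a chart of definite size in which $g$ is uniformly elliptic and uniformly bounded in every $C^k$.
\end{itemize}
Let $y$ maximize $(\frac34-\dist(x,y))\,Q(y)$ on $\overline{B(x,3/4)}$, and suppose the maximum exceeds $2$. Then $Q\le2Q(y)$ on $B(y,1/Q(y))$. Rescale so that $Q(y)=1$ and apply ($\star$). In the resulting chart $\Riem$ is bounded in $C^2$, while $|\Riem|+|\nabla\Riem|\ge c(n)$ at $y$. By Arzel\`a-Ascoli, the energy of the chart has a positive lower bound depending only on $n$ and $\kappa$. Choose $\epsilon_0$ below this bound.

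The maximum is then at most $2$, so $Q\le16$ on $B(x,5/8)$. Thus ($\star$) applies at scale $\frac18$ about each point of $B(x,1/2)$. In these charts, (\ref{ScalEq}), (\ref{RicEq}) and (\ref{RiemEq}) can be read as {\sl linear} elliptic equations for $R$, $\Ric$ and $\Riem$, with coefficients bounded in every $C^k$. Interior estimates for (\ref{ScalEq}) bound all derivatives of $R$ by $C\|R\|_{n/2}$. Then (\ref{RicEq}) bounds those of $\Ric$ by $C\|\Ric\|_{n/2}$, and (\ref{RiemEq}) bounds those of $\Riem$ by $C\|\Riem\|_{n/2}$. \qed

With (A), this proves Theorem \ref{Intro1}. It also gives the $L^a$ estimates of \cite[Theorem 1.1]{CW}, since $\Vol B(x,r/2)\le Cr^n$ by Bishop's inequality.

\subsection{Curvature growth at a conical point}

\begin{defi}\label{Conical}
Let $Z$ be a proper length space, $o\in Z$, and $\rho=\dist(o,\cdot)$. Assume that some punctured ball $\{0<\rho<2r_0\}$ is an extremal K\"ahler manifold. We call $o$ {\em conical} if every sequence $t_j\to0$ has a subsequence along which $(Z,t_j^{-1}\dist,o)$ converges, smoothly away from the vertex, to a cone $\mathbb C^m/\Gamma$, where $\Gamma\subset U(m)$ is finite and acts freely on $S^{n-1}$.
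\end{defi}

Near a conical point $|\Riem|=o(\rho^{-2})$. Moreover the balls $B(y,\rho(y)/2)$ are uniformly noncollapsed and have volume $O(\rho(y)^n)$. So for $y$ near $o$, Theorem \ref{EpsReg} gives
\begin{equation}\label{Linear}
|\nabla^q\Riem|(y)\;\le\;C_q\,\rho(y)^{-q}\sup_{B(y,\rho(y)/2)}|\Riem| .
\end{equation}

\begin{proposition}\label{Decay}
At a conical point, $|\nabla^q\Riem|=O(\rho^{-q-\delta})$ for all $q\ge0$ and $\delta\in(0,1)$.
\end{proposition}
\Pf By (\ref{Linear}) we may take $q=0$. For $\eta>0$, the function
$$
\frac{|\Riem|}{\rho^{-\delta}+\eta\rho^{-5/2}}
$$
tends to zero at $o$, so it has a maximum on $\{0<\rho\le r_0\}$. If these maxima stay bounded as $\eta\to0$, we are done. Otherwise they tend to infinity along a sequence $\eta_j\to0$, and are attained at points $x_j$ with $t_j=\rho(x_j)\to0$.

Put $g_j=t_j^{-2}g$, and let $T_j$ be the curvature tensor of $g_j$ divided by its norm at $x_j$. Then $|T_j|(x_j)=1$, and by maximality
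$$
|T_j|\;\le\;(\rho/t_j)^{-\delta}+(\rho/t_j)^{-5/2}\qquad\text{on }\{0<\rho\le r_0\}.
$$
By (\ref{Linear}), a subsequence converges smoothly on a punctured cone. The limit lifts to a tensor $T\ne0$ on $\mathbb C^m-\{0\}$ with
$$
|T|+|x||\nabla T|\;\le\;C\left(|x|^{-\delta}+|x|^{-5/2}\right).
$$
Let $\sigma$ and $u$ be its Ricci and scalar contractions. Since the curvature of $g_j$ tends to zero, (\ref{RiemEq}) and (\ref{RicEq}) become
$$
\triangle T=\nabla^2\sigma,\qquad\triangle\sigma=\nabla^2u .
$$
Extremality and the Bianchi identity also pass to the limit. So $\nabla^{1,0}u$ is holomorphic, and the 2-forms $\sigma(J\cdot,\cdot)$ and $T(\cdot,\cdot,v,w)$, for constant $v$ and $w$, are closed.

By Hartogs' theorem $\nabla^{1,0}u$ extends over the origin. It decays at infinity, so it vanishes. Hence $\sigma$ is harmonic, and $\sigma=0$ by Lemma \ref{Liouville}. Hence $T$ is harmonic, and $T=0$ by the same lemma. This is a contradiction. \qed

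\subsection{Removing a conical singularity, $n\ge4$}

\begin{proposition}\label{Removal}
A conical point with tangent cone $\mathbb C^m/\Gamma$ is a reduced extremal K\"ahler orbifold point, with group isomorphic to $\Gamma$.
\end{proposition}
\Pf We construct the exponential map at $o$ by shooting geodesics outward from smaller and smaller spheres. Fix $t_j\to0$ along which the rescalings converge to $\mathbb C^m/\Gamma$.

\step{Step I: A convex function.} There is a smooth function $h$ on a punctured neighborhood of $o$ with
\begin{equation}\label{hEq}
h-\tfrac12\rho^2=o(\rho^2),\qquad\Hess h-g=o(1).
\end{equation}
Indeed, by Definition \ref{Conical} we can transplant $|x|^2/2$ from flat cones to get functions $h_l$ satisfying (\ref{hEq}) on the annuli $\{2^{-l-2}<\rho<2^{-l+2}\}$. Where the smaller annuli $\{2^{-l-1}<\rho<2^{-l+1}\}$ overlap, interpolation gives $|\nabla(h_l-h_{l+1})|=o(\rho)$. Patch the $h_l$ with a partition of unity $\chi_l$, subordinate to the smaller annuli, such that $|\nabla^q\chi_l|\le C\rho^{-q}$ for $q\le2$.

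Shrink $r_0$ so that $\rho^2/4\le h\le\rho^2$ and $\Hess h\ge g/2$ for $\rho\le r_0$. Under any blow-up, the rescaled $h$ converges in $C^2_{loc}$ to $|x|^2/2$. So $h$ has no critical points near $o$, and for small $c$
$$
U_c=\{0<h<c\}\;\cong\;(0,c)\times S^{n-1}/\Gamma .
$$

\step{Step II: The chart.} The convergence provides local diffeomorphisms $\Psi_j$ from a neighborhood of $S^{n-1}\subset\mathbb C^m$ into $Z-\{o\}$, such that $t_j^{-2}\Psi_j^*g$ tends to the Euclidean metric and $\rho\circ\Psi_j/t_j\to|x|$. Orthonormalize the image of the standard basis to get a frame $(e_a)$ along $\Psi_j$. For $\xi\in S^{n-1}$, let $s\mapsto E_j(s\xi)$, $s\ge t_j$, be the geodesic that leaves $\Psi_j(\xi)$ at time $t_j$ with velocity $\sum\xi^ae_a$.

Along this geodesic, $h$ starts with value $(\frac12+o(1))t_j^2$ and derivative $(1+o(1))t_j$, and its second derivative is at least $\frac12$. Hence
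\begin{equation}\label{Outward}
\partial_sh\ge s/2,\qquad h\ge s^2/4,\qquad s/2\le\rho\le2s .
\end{equation}
In particular $E_j(s\xi)$ is defined for $t_j\le s\le r_0/4$.

Extend the frame by parallel transport along the geodesics. In this frame $dE_j=\xi\,ds+\theta$, where $\theta(s)$ is an $\mathbb R^n$-valued 1-form on $S^{n-1}$. Let $A(s)$ be the connection 1-form on $S^{n-1}$, and let $F_l(s)$ be the components of $\nabla^l\Riem$. With $d$ the derivative on $S^{n-1}$, the structure equations give
\begin{equation}\label{Structure}
\partial_s\theta=d\xi+A\xi,\qquad\partial_sA=F_0(\xi,\theta),\qquad dF_l=F_{l+1}*\theta+F_l*A .
\end{equation}
Initially, $\theta(t_j)/t_j\to d\xi$ and $A(t_j)\to0$ in $C^\infty(S^{n-1})$. We claim that for all $q$, $l$ and $\delta\in(0,1)$, in the norm of $C^q(S^{n-1})$,
\begin{equation}\label{FrameEst}
\|F_l\|\le Cs^{-l-\delta},\qquad\|A\|+\|\theta/s-d\xi\|\le Cs^{2-\delta}+o(1).
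\end{equation}
Here $C$ is independent of $j$ and $s$, and $o(1)\to0$ uniformly as $j\to\infty$.

For $q=0$ the first bound is Proposition \ref{Decay} combined with (\ref{Outward}). Assume the first bound for some $q$, and put $a(s)=\max_{[t_j,s]}\|A\|$. The first two equations in (\ref{Structure}) give
$$
\|\theta/s-d\xi\|\le o(1)+Ca(s),\qquad a(s)\le o(1)+C\int_{t_j}^s t^{1-\delta}(1+a(t))\,dt .
$$
Gronwall's inequality yields the second bound for this $q$. The third equation in (\ref{Structure}) then gives the first bound for $q+1$. This proves the claim.

By (\ref{Outward})--(\ref{FrameEst}), a subsequence of the $E_j$ and their frames converges smoothly on compact subsets of a punctured ball. Call the limit map $E$. In the limit, $\partial_s^k(\theta-s\,d\xi)=O(s^{3-\delta-k})$ in every $C^q(S^{n-1})$ for $k=0,1,2$. In the Cartesian coordinates $x=s\xi$, the tensor $\tilde g=E^*g=|\xi\,ds+\theta|^2$ therefore satisfies
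$$
\partial^k(\tilde g_{ab}-\delta_{ab})=O(|x|^{2-\delta-k}),\qquad k=0,1,2 .
$$
As $\delta$ is arbitrary, $\tilde g$ extends over the origin as a metric of class $W^{2,p}$ for all $p<\infty$. In particular $E$ is a local diffeomorphism for small $x\ne0$.

For small $c$, (\ref{Outward}) shows that $W=E^{-1}(U_c)$ is a punctured star-shaped domain and that $E:W\to U_c$ is proper. So $W$ is simply connected, and $E$ is the universal covering of $U_c$. Its deck group is isomorphic to $\Gamma$.

\step{Step III: Smoothness.} Pass to harmonic coordinates for $\tilde g$ near the origin \cite{DK}. They are of class $W^{3,p}$, so $\tilde g$ remains in $W^{2,p}$ for all $p$. By (\ref{Killing}), along the radial geodesics the function $w=|X|+|\nabla X|$ satisfies $|\partial_sw|\le Cs^{-1/2}w$. So $w$ is bounded. By Proposition \ref{Decay}, $|\nabla\Ric|=O(|x|^{-3/2})$, which is in $L^2$. A point has zero $W^{1,2}$ capacity, so (\ref{RicEq}) and (\ref{XEq}) hold weakly across the origin. By Lemma \ref{Bootstrap}, $\tilde g$ is smooth.

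The lifted complex structure is bounded and satisfies $\partial J=\partial\tilde g*J$, so it too extends smoothly. The extension is K\"ahler and extremal by continuity. The deck transformations preserve $h\circ E$, so they extend to distance-preserving maps fixing the origin. These are smooth by the Myers-Steenrod theorem, and they are unitary linear maps in normal coordinates. This gives the orbifold chart. \qed

\section{Weak compactness}\label{Compactness}

Let $\mathcal M=\mathcal M(n,\kappa,\Lambda)$ be the class of compact extremal K\"ahler manifolds of energy at most $\Lambda$ in which all unit balls are $\kappa$-noncollapsed. This class is preserved when a metric is scaled up. Throughout, $\epsilon_0=\epsilon_0(n,\kappa)$ is the constant of Theorem \ref{EpsReg}. We begin with a Vitali-type selection of the points where energy concentrates.

\begin{lemma}\label{Marking}
Each $M\in\mathcal M$ contains a set $S$ of at most $\Lambda/\epsilon_0$ points such that, for every $x$, the ball about $x$ of radius $\min(1,\frac13\dist(x,S))$ has energy at most $\epsilon_0$.
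\end{lemma}
\Pf Let $s(x)$ be the largest $s\le1$ for which $B(x,s)$ has energy at most $\epsilon_0$. It has a positive lower bound on $M$. Among the balls $B(x,s(x))$ with $s(x)<1$, choose disjoint ones successively, each with radius at most twice the infimum of the radii still available. Each has energy $\epsilon_0$, so the process stops after at most $\Lambda/\epsilon_0$ steps. Let $S$ be the set of centers. If $s(x)<1$, the first chosen ball that meets $B(x,s(x))$ has radius at most $2s(x)$. So $\dist(x,S)\le3s(x)$. \qed

The conclusion persists if $S$ is enlarged. With $\rho=\dist(\cdot,S)$, Theorem \ref{EpsReg} gives
\begin{equation}\label{Quadratic}
\rho(x)^{2+q}|\nabla^q\Riem|(x)\;\le\;C_q\left(\int_{B(x,\rho(x)/3)}|\Riem|^{\frac n2}\right)^{\frac2n}\;\le\;C_q'
\end{equation}
when $0<\rho(x)\le3$. Where $\rho\ge3$, each $|\nabla^q\Riem|$ is uniformly bounded.

Next we put Lemma \ref{Convex} in the form in which it will be used, once for volume growth and once for reducedness.

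\begin{lemma}[One round component suffices]\label{Round}
Let $M_i$ be compact K\"ahler manifolds, $S_i\subset M_i$ finite sets, $p_i\in S_i$, and $\rho_i=\dist(\cdot,S_i)$. Let $\Phi_i:N\to M_i$ be open embeddings such that $\Phi_i^*g_i$ converges in $C^\infty_{loc}$ to a flat metric $g$. Assume $\rho_i\circ\Phi_i$ converges locally uniformly to a function $\rho>0$ with $\triangle(\rho^2/2)=n$ weakly.
\begin{itemize}
\item[(a)] The function $\rho$ is smooth, $|\nabla\rho|=1$, and $\Hess(\rho^2/2)=g$. So the level set $\{\rho=\tau\}$ has principal curvatures $1/\tau$ and sectional curvature $1/\tau^2$.
\item[(b)] Let $\Sigma$ be a compact component of $\{\rho=\tau\}$, and let $s<\tau$. Suppose the gradient line of $\rho$ from some $y\in N$ reaches $\Sigma$, and $\Phi_i(y)\in B(p_i,s)$ for large $i$. Then
$$
\limsup_{i\to\infty}\Vol B(p_i,s)\;\le\;\frac\tau n\Area\Sigma .
$$
\end{itemize}
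\end{lemma}
\Pf (a) The function $f=\rho^2/2$ is smooth by elliptic regularity. Also $\rho$ is locally 1-Lipschitz, and it decreases at unit speed along limits of shortest geodesics to $S_i$. So $|\nabla\rho|=1$, that is, $|\nabla f|^2=2f$. Bochner's formula gives $|\Hess f|^2=n=\tr\Hess f$, whence $\Hess f=g$.

(b) By (a), $\Sigma$ is a spherical space form, so $H^1(\Sigma;\mathbb R)=0$. The principal curvatures of $\Phi_i(\Sigma)$ tend to $1/\tau$. By Lemma \ref{Convex}, $\Phi_i(\Sigma)$ bounds on its inner side a domain $\Omega_i$ of volume at most $\frac\tau n\Area\Sigma+o(1)$. The gradient line from $y$ arrives at $\Sigma$ from the inner side and does not meet it earlier, so $\Phi_i(y)\in\Omega_i$. The ball $B(p_i,s)$ is connected and contains $\Phi_i(y)$. It misses $\Phi_i(\Sigma)$, on which $\rho_i\to\tau$. Hence $B(p_i,s)\subset\Omega_i$. \qed

\begin{theorem}[Upper volume bound]\label{Volume}
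There is a constant $C(n,\kappa,\Lambda)$ such that $\Vol B(x,r)\le Cr^n$ for all $M\in\mathcal M$, $x\in M$ and $r\le1$.
\end{theorem}
\Pf Suppose $r_i^{-n}\Vol B(x_i,r_i)\to\infty$, where $x_i\in M_i\in\mathcal M$ and $r_i\le1$. Let $S_i$ be the set of Lemma \ref{Marking} together with $x_i$. Define $\rho_i$, $f_i$ and $V_i$ from $S_i$ as in Lemma \ref{Identity}. Then $V_i$ is continuous, $V_i(0+)=\alpha_n|S_i|$ is bounded, and $V_i(r_i)\to\infty$.

\step{Step I: Choosing a scale.} By (\ref{Quadratic}) and (D), $\triangle f_i\le C$ on $\{\rho_i<3\}$. So (\ref{VolId}) gives
$$
V_i(t)-V_i(s)\;\le\;C\left((t/s)^n-1\right)V_i(t),\qquad s<t\le1 .
$$
Hence there is $\beta>1$, independent of $i$, such that $V_i(t)\le2V_i(s)$ whenever in addition $t\le\beta s$.

Let $t_j$ be the first $t$ at which $V_i(t)=3^jV_i(0+)$. These scales exist in $(0,1]$ for $1\le j\le2\ell_i$, where $\ell_i\to\infty$, and they satisfy $t_{j+1}>\beta t_j$. So each point lies in at most $C\log\ell_i$ of the annuli
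$$
\{t_j/\ell_i<\rho_i<2t_j\},\qquad\ell_i<j\le2\ell_i .
$$
One of these therefore has energy at most $C\Lambda\ell_i^{-1}\log\ell_i$, which tends to zero. Scale up $M_i$ so that the corresponding $t_j$ becomes $1$. We now have
\begin{equation}\label{Record}
V_i(t)\le V_i(1)\ \text{ for }t\le1,\qquad V_i(1)\to\infty .
\end{equation}
By (\ref{Quadratic}), the functions $t^2\sup_{\{\rho_i=t\}}|\Riem|$ are uniformly bounded on $(0,3)$, and they tend to zero locally uniformly on $(0,1]$.

\step{Step II: Volume comparison is almost sharp.} By (D) there are functions $\eta_i(t)\ge0$, with the same two properties, such that
$$
\mu_i=n+\eta_i(\rho_i)-\triangle f_i
$$
is a nonnegative measure on $\{\rho_i<3\}$. By (\ref{Record}), $\Vol\{\rho_i<t\}\le t^nV_i(1)$ for $t\le1$, so $\int_{\{\rho_i<1\}}\eta_i(\rho_i)=o(V_i(1))$. For fixed $s\in(0,1)$, identity (\ref{VolId}) reads
$$
\bigl(V_i(1)-V_i(s)\bigr)+\int\psi_{s,1}\,d\mu_i\;=\;\int\psi_{s,1}\,\eta_i(\rho_i)\;=\;o(V_i(1)).
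$$
Both terms on the left are nonnegative. Hence
\begin{equation}\label{Sharp}
V_i(s)/V_i(1)\to1,\qquad\mu_i\{\rho_i\le0.9\}=o(V_i(1)).
\end{equation}

\step{Step III: Choosing a point.} By (\ref{Sharp}), the volume of $\{0.3\le\rho_i<0.5\}$ is a definite fraction of $V_i(1)$. As $|S_i|$ is bounded, there are $c>0$ and $p_i\in S_i$ such that
$$
G_i=B(p_i,0.5)\cap\{\rho_i\ge0.3\}\qquad\text{has}\qquad\Vol G_i\ge c\,V_i(1)\to\infty .
$$
Put $A_i=\{0.1\le\rho_i\le0.9\}$. For $y\in A_i$, let $U_i(y)$ be the set of points joined to $y$ by a path in $A_i$ of length at most $5$. By (\ref{Quadratic}), Bishop's inequality and (E) with $a=0.01$, we have $\Vol U_i(y)\le C$. The relation $z\in U_i(y)$ is symmetric, so Fubini's theorem gives
$$
\int_{G_i}\mu_i(U_i(y))\,dy\;\le\;C\mu_i(A_i)\;=\;o(\Vol G_i).
$$
Thus we can pick $y_i\in G_i$ with $\mu_i(U_i(y_i))\to0$.

\step{Step IV: A round component.} Let $K_i$ be the set of points joined to $y_i$ by a path in $\{0.2\le\rho_i\le0.8\}$ of length at most $4$. Its $0.1$-neighborhood lies in $U_i(y_i)$. By (C) we get a flat limit $N$, a compact set $K\subset N$, and embeddings $\Phi_i:N\to U_i(y_i)$. We may assume that $\Phi_i^{-1}(y_i)\to y$ and $\rho_i\circ\Phi_i\to\rho$. The choice of $y_i$ gives $\triangle(\rho^2/2)=n$ weakly, so Lemma \ref{Round} applies.

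A path in $N$ from $y$ of length less than $4$, along which $0.2<\rho<0.8$, is mapped into $K_i$ for large $i$. So it stays in the compact set $K$. Consequently the gradient line from $y$ reaches $\{\rho=0.7\}$ at a point $z$, after length at most $0.4$, and all geodesics of this level set from $z$ extend to length $3$. The level set has sectional curvature $(0.7)^{-2}$, so none of them minimizes beyond length $0.7\pi<3$. The component $\Sigma$ through $z$ is therefore compact.

Lemma \ref{Round}(b), with $s=0.6$ and $\tau=0.7$, now shows that $\Vol B(p_i,0.6)$ is bounded. But this ball contains $G_i$, a contradiction. \qed

\begin{proposition}\label{Limits}
Every sequence of pointed manifolds in $\mathcal M$ has a subsequence that converges to a proper length space $Z$, smoothly away from a set $S$ of at most $\Lambda/\epsilon_0$ points. The manifold $Z-S$ is extremal K\"ahler with energy at most $\Lambda$, and $\kappa r^n\le\Vol B(x,r)\le Cr^n$ for all $x\in Z$ and $r\le1$.
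\end{proposition}
\Pf By Theorem \ref{Volume} and (E), balls of any fixed radius have uniformly bounded volume. With noncollapsing, Gromov's precompactness theorem gives the limit $Z$. We may assume that each point of the sets $S_i$ of Lemma \ref{Marking} either converges or escapes to infinity. Let $S$ be the set of limits. By (\ref{Quadratic}), (C) and a diagonal argument, the convergence is smooth away from $S$. The $t$-neighborhood of $S_i$ has volume at most $Ct^n$, so no volume is lost at $S$ and the volume bounds pass to the limit. The energy bound follows from Fatou's lemma. \qed

\begin{proposition}[Singular points are conical]\label{Cones}
Each $o\in S$ is conical, and its tangent cones $\mathbb C^m/\Gamma$ have $|\Gamma|\le\alpha_n/\kappa$.
\end{proposition}
\Pf Put $\rho=\dist(o,\cdot)$ and $V(t)=t^{-n}\Vol B(o,t)$. The energy of $B(o,t)$ tends to zero with $t$, so Theorem \ref{EpsReg} gives $|\nabla^q\Riem|=o(\rho^{-2-q})$. As in Proposition \ref{Limits}, any sequence of rescalings $(Z,t_j^{-1}\dist,o)$ with $t_j\to0$ subconverges to a proper length space $(Y,o)$, smoothly away from $o$. The manifold $Y-\{o\}$ is flat, and its volume ratio is $V_Y(s)=\lim V(t_js)\in[\kappa,C]$. By a diagonal argument, $(Y,o)$ is also such a limit of pointed compact K\"ahler manifolds $(M_i',p_i)$.

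On $Y-\{o\}$ we have $\triangle(\rho^2/2)\le n$. To see this, take a shortest geodesic $\gamma$ from $o$, use the upper barriers $\eta+\dist(\gamma(\eta),\cdot)$, and let $\eta\to0$. Identity (\ref{VolId}) holds on $Y-\{o\}$, because cutting off at distance $\eta$ from $o$ makes an error $O(\eta^n)$. So $V_Y$ is nonincreasing.

Suppose that $V_Y(t/2)=V_Y(t)$ for some $t$. Then (\ref{VolId}) gives $\triangle(\rho^2/2)=n$ on all of $\{0<\rho<t\}$. By Lemma \ref{Round}(a) with $S_i=\{p_i\}$, this region is a cone $d\rho^2+\rho^2g_L$ over a compact manifold $L$ of curvature $1$. Let $L_1$ be a component of $L$. For $s<\tau<t$, Lemma \ref{Round}(b) applied to $\{\tau\}\times L_1$ gives
$$
\frac{s^n}n\Area L\;=\;\Vol B_Y(o,s)\;\le\;\frac{\tau^n}n\Area L_1 .
$$
Letting $s\to\tau$ shows that $L=L_1$. So $L=S^{n-1}/\Gamma$ and $V_Y(t)=\alpha_n/|\Gamma|$.

Next we show that the bounded sequence $v_l=V(2^{-l})$ converges. If not, choose $v$ strictly between its lower and upper limits, with $v/\alpha_n$ irrational. There are infinitely many $l$ with $v_{l+1}\le v\le v_l$. A limit $Y$ along these scales has $V_Y(\frac12)\le v\le V_Y(1)$. By monotonicity both are equalities, so $v=\alpha_n/|\Gamma|$, which is impossible.

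Every limit $Y$ is, up to scaling, a limit along dyadic scales. For such a limit $V_Y(2^k)=\lim v_l$ for all $k\in\mathbb Z$. So the whole of $Y$ is a cone $\mathbb R^n/\Gamma$, with $\alpha_n/|\Gamma|\ge\kappa$. Its parallel complex structure lifts to a constant one, and therefore $\Gamma\subset U(m)$. \qed

\begin{theorem}[Orbifold compactness]\label{Final}
Every sequence of pointed manifolds in $\mathcal M(n,\kappa,\Lambda)$ has a subsequence that converges to a complete, reduced, extremal K\"ahler orbifold. The convergence is smooth away from at most $\Lambda/\epsilon_0(n,\kappa)$ points, and each orbifold group has order at most $\alpha_n/\kappa$. In particular, Theorem \ref{Intro2} holds.
\end{theorem}
\Pf The first two assertions follow from Propositions \ref{Limits}, \ref{Cones} and \ref{Removal}.

Now assume ({\it i})--({\it iv}), and put $v_0=\nu(2C_S)^{-n/2}$. If the support of $\phi$ has volume at most $v_0$, then ({\it ii}) and H\"older's inequality let us absorb the last term of ({\it iv}). This leaves $\|\phi\|^2_{2n/(n-2)}\le2C_S\|\nabla\phi\|_2^2$. By (A),
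$$
\Vol B(x,r)\ge\min(v_0,\kappa r^n),\qquad\kappa=\kappa(n,C_S).
$$
Multiply all the metrics by one constant so that $v_0\ge\kappa$. They then lie in $\mathcal M(n,\kappa,\Lambda)$, and the limit is compact by ({\it iii}). Theorem \ref{Intro2} follows with $C_1=\Lambda/\epsilon_0(n,\kappa)$ and $C_2=\alpha_n/\kappa$. \qed

\end{document}
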